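\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\mat}[4]{\begin{bmatrix} #1 & #2 \\ #3 & #4 \end{bmatrix}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right]}

\begin{document}

\title{An abstract characterization of noncommutative $L^p$-spaces}
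\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $L^p$-spaces of von Neumann algebras by their norm and order alone, for $1<p<\infty$ and $p\neq 2$. They are exactly the complete matrix gauge spaces in which the gauge is $p$-additive on direct sums and every self-adjoint matrix has a Jordan decomposition. No algebra, module action or smoothness is assumed. The corresponding statement is false for $p=1$, $2$ and $\infty$. As a consequence, matrix-ordered noncommutative $L^p$-spaces form an axiomatizable class, which is closed under direct limits along completely positive complete contractions.
\end{abstract}

\maketitle

\section{Introduction}

Many of the basic objects of operator algebra theory can be recognized from a short list of axioms. Operator systems are described by the Choi-Effros Theorem \cite{CE}, operator spaces by Ruan's Theorem \cite{Ruan}, and operator algebras by the theorem of Blecher, Ruan and Sinclair (Theorem \ref{BRS} below). Russell \cite{Russell} showed that the norm and the order of a subspace of $B(H)$ are both encoded by the \textbf{matrix gauge} $\nu(x)=\|(\re x)_+\|$, and he characterized these gauges abstractly. The classical $L^p$-spaces also have a description by norm and order. By a theorem going back to Bohnenblust \cite{Boh} and Kakutani \cite{Kak}, they are the Banach lattices whose norm is $p$-additive on disjoint elements. The \textbf{noncommutative $L^p$-spaces}, in contrast, are defined by a construction, which starts from a von Neumann algebra and in general passes through modular theory \cite{Haag}.

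The purpose of this paper is to give axioms for these spaces. On self-adjoint matrices over $L^p(\cM)$, the gauge $\nu(x)=\|x_+\|_p$ satisfies
$$\nu(\g x\g^*)\le\|\g\|^2\nu(x),\qquad \nu(x\oplus y)^p=\nu(x)^p+\nu(y)^p$$
for scalar matrices $\g$. These are Russell's axioms, with an $\ell^p$-sum in place of the maximum. In addition, every self-adjoint $x$ has a Jordan decomposition
$$x=a-b,\qquad a,b\ge0,\qquad \nu(a)=\nu(x),\qquad \nu(b)=\nu(-x).$$
Our main result (Theorem \ref{mainThm}) states that for $1<p<\infty$ and $p\ne2$, every complete space with these three properties is $L^p(\cM)$ for some von Neumann algebra $\cM$. The range of exponents is sharp. Every operator system satisfies the axioms with $p=\infty$, duals of operator systems satisfy them with $p=1$, and there are further examples with $p=2$ which come from no algebra (Examples \ref{exEnd} and \ref{exTwo}). We also give a version of the theorem in terms of norms and cones (Corollary \ref{normForm}), and we deduce several permanence properties of the class of noncommutative $L^p$-spaces (Corollary \ref{permanence}).

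Let us compare this with earlier work. The closest results concern $p=2$. Connes \cite{Connes} characterized the cones $L^2(\cM)_+$ as the self-dual cones in Hilbert space which are homogeneous and orientable. Schmitt and Wittstock \cite{SW} characterized them among self-dual matrix cones by the existence of positive projections onto faces. Our passage from faces to an algebra in section 5 is modeled on their matrix multiplier algebra, and the use of contractive idempotents there is in the spirit of \cite{BEZ}. The main new point is that for $p\neq2$ the projections exist automatically. Matrix gauges are due to Effros and Winkler \cite{EW}. Noncommutative substitutes for Banach lattices have been proposed by Schreiner \cite{Schreiner}, by Araiza and Oikhberg \cite{AO}, and by Karn \cite{Karn1,Karn2}, who introduced order smooth $p$-normed spaces with a noncommutative Kakutani theorem in view. Corollary \ref{normForm} shows that Karn's two axioms give such a theorem when they are imposed at every matrix level. Junge and Sherman \cite{JS} characterized $L^p$-modules over a given von Neumann algebra, and Tiersma \cite{Tiersma} recently gave an order-theoretic characterization of $C^*$-algebras among operator systems. Raynaud \cite{Raynaud} proved that ultrapowers of noncommutative $L^p$-spaces are again such spaces. Henson, Raynaud and Rizzo \cite{HRR} showed that the class is nevertheless not axiomatizable in the language of Banach spaces or of operator spaces. Dabrowski \cite{Dab} showed that it is axiomatizable for $p=1$ when the matrix order and the trace are added to the language. We know of no earlier intrinsic characterization for any $p\notin\{1,2,\infty\}$.

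We next fix notation. A \textbf{$*$-vector space} is a complex vector space $V$ with a conjugate-linear involution. The involution extends to matrices by $[x_{ij}]^*=[x_{ji}^*]$, and $M_n(V)_{sa}$ denotes the self-adjoint part of $M_n(V)$. We write $M_{m,n}$ for the scalar $m\times n$ matrices. When a matrix is divided into blocks, $x_{ij}$ denotes a block, and $x\otimes\g$ denotes the block matrix $[\g_{ij}x]$. Functionals are always bounded, and a real functional on $M_n(V)_{sa}$ is identified with its complex-linear extension to $M_n(V)$. We set $(f\oplus g)(x)=f(x_{11})+g(x_{22})$. The exponent conjugate to $p$ is denoted by $q$.

We use the following standard facts about Haagerup's spaces $L^p(\cM)$, for which see \cite{PX,Terp}. They are $\cM$-bimodules, and $M_n(L^p(\cM))=L^p(M_n(\cM))$. Each positive normal functional $\varphi$ has a density $h\in L^1(\cM)_+$ with $\varphi(T)=\tr(hT)$. It has the same support as $\varphi$, and $\|h^{1/p}\|_p^p=\varphi(1)$. For $1<p<\infty$, the pairing $\tr(xy)$ identifies $L^q(\cM)$ with the dual of $L^p(\cM)$. We also use the sum and chain rules for subdifferentials of continuous convex functions, and two further theorems.

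\begin{theorem}[Blecher-Ruan-Sinclair, \cite{BRS}] \label{BRS}
Let $\cA$ be a unital algebra with matrix norms satisfying Ruan's axioms. Suppose that $\|1\|=1$ and $\|ST\|\le\|S\|\|T\|$ for all $n$ and all $S,T\in M_n(\cA)$. Then there is a unital completely isometric homomorphism from $\cA$ into some $B(H)$.
\end{theorem}

\begin{theorem}[James, \cite{James}] \label{James}
If a real Banach space is not reflexive, then it contains unit vectors $x_j,y_j$ with $\|x_j+y_j\|\to2$ and $\|x_j-y_j\|\to2$.
\end{theorem}

\section{$L^p$ matrix gauge spaces}

We start with the axioms and their elementary consequences.

\begin{definition}
Let $1\le p\le\infty$ and let $V$ be a $*$-vector space. An \textbf{$L^p$ matrix gauge} on $V$ is a family of subadditive, positively homogeneous functions $\nu:M_n(V)_{sa}\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(G1)] $\nu(\g x\g^*)\le\|\g\|^2\nu(x)$ for $x\in M_n(V)_{sa}$ and $\g\in M_{m,n}$.
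\item[(G2)] $\nu(x\oplus y)=(\nu(x)^p+\nu(y)^p)^{1/p}$, read as a maximum if $p=\infty$.
\item[(G3)] If $x\in V_{sa}$ and $\nu(x)=\nu(-x)=0$, then $x=0$.
\end{enumerate}
We call $(V,\nu)$ an \textbf{$L^p$ matrix gauge space}. A self-adjoint matrix $a$ is \textbf{positive} if $\nu(-a)=0$. For $y\in M_{m,n}(V)$ we set
$$\|y\|=\nu\left(\mat{0}{y}{y^*}{0}\right),$$
and we call $V$ \textbf{complete} if it is complete in this norm.
\end{definition}

A self-adjoint linear map between two such spaces is \textbf{completely gauge contractive} (respectively, \textbf{isometric}) if its entrywise action does not increase (respectively, preserves) the gauge. An \textbf{isomorphism} is a completely gauge isometric bijection. It preserves the norm and the order at every matrix level.

\begin{definition}
A \textbf{Jordan decomposition} of $x\in M_n(V)_{sa}$ is an expression $x=x_+-x_-$ with $x_\pm\ge0$ and $\nu(x_\pm)=\nu(\pm x)$. We call $V$ \textbf{decomposable} if every self-adjoint matrix over $V$ has a Jordan decomposition. We call $V$ \textbf{approximately decomposable} if, for every self-adjoint matrix $x$ and $\e>0$, we can write $x=a-b$ with $a,b$ self-adjoint and
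$$\nu(-a)<\e,\quad \nu(-b)<\e,\quad \nu(a)<\nu(x)+\e,\quad \nu(b)<\nu(-x)+\e.$$
\end{definition}

Uniqueness is not assumed, and the symbols $x_\pm$ refer to an arbitrary choice of Jordan decomposition. From now on, $1<p<\infty$ unless we say otherwise.

\begin{example} \label{concrete}
Let $\cM$ be a von Neumann algebra. For self-adjoint $x\in L^p(M_n(\cM))$, let $x=x_+-x_-$ be the spectral decomposition into positive and negative parts, and set
$$\nu(x)=\|x_+\|_p=\max\{\tr(xg): g\in L^q(M_n(\cM))_+,\ \|g\|_q\le1\}.$$
The second formula gives subadditivity and (G1), and the first gives the remaining properties. Thus $L^p(\cM)$ is a complete decomposable $L^p$ matrix gauge space, whose norms and cones are the usual ones.
\end{example}

\begin{lemma} \label{basic}
Let $V$ be an $L^p$ matrix gauge space.
\begin{enumerate}
\item Each $\|\cdot\|$ is a norm inducing the topology of entrywise convergence. We have $\|y^*\|=\|y\|$, and $\|\g y\delta\|\le\|\g\|\|y\|\|\delta\|$ for scalar matrices $\g,\delta$. If $x=x^*$, then $\|x\|^p=\nu(x)^p+\nu(-x)^p$. The positive matrices form closed proper cones, which are preserved by the maps $a\mapsto\g a\g^*$, and $\nu$ is monotone.
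\item For a self-adjoint $2\times2$ block matrix, $\nu(x)^p\ge\nu(x_{11})^p+\nu(x_{22})^p$.
\item If $\smat{a}{y}{y^*}{b}\ge0$, then $\|y\|^2\le4\|a\|\|b\|$.
\item Suppose that $V$ is decomposable. A positive functional which vanishes on all matrices $0\oplus b$ with $b\ge0$ has the form $f\oplus0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (G1), $\nu$ is invariant under conjugation by scalar unitaries. Conjugating $\smat{0}{y}{y^*}{0}$ by the flip, and by $\g\oplus\delta^*$ for contractions $\g,\delta$, gives the two relations for $\|\cdot\|$. Hence $\max\|y_{ij}\|\le\|y\|\le\sum\|y_{ij}\|$. If $x=x^*$, then $\smat{0}{x}{x}{0}$ is unitarily equivalent to $x\oplus-x$, which gives the formula for $\|x\|^p$. Together with (G3), applied to real and imaginary parts, this shows that $\|\cdot\|$ is a norm. The rest of (1) follows from subadditivity and (G1).

For (2), note that $x_{11}\oplus x_{22}$ is the average of $x$ and its conjugate by $1\oplus-1$. For (3), conjugation by $s\oplus-s^{-1}$ gives $\smat{0}{y}{y^*}{0}\le s^2a\oplus s^{-2}b$, so $\|y\|\le s^2\|a\|+s^{-2}\|b\|$ for all $s>0$. For (4), let $F$ be the functional and let $x\ge0$. The function $t\mapsto F((1\oplus t)x(1\oplus t))$ is affine and nonnegative on $\mathbb{R}$, so it is constant. Thus $F(x)=F(x_{11}\oplus0)$, and the positive matrices span.
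\end{proof}

Since $\|\re y\|\le\|y\|$, a real functional and its complex-linear extension have the same norm. We say that a positive functional $f$ \textbf{norms} a positive matrix $a$, or that $(a,f)$ is a \textbf{norming pair}, if
$$f(a)=\|a\|^p=\|f\|^q.$$
In Example \ref{concrete} this means that $f=\tr(a^{p-1}\,\cdot\,)$. We write $\Phi=\nu^p/p$. This is a continuous convex function on each $M_n(V)_{sa}$, so its subdifferential $\partial\Phi(x)$ is never empty.

\begin{lemma} \label{subdiff}
Let $V$ be decomposable.
\begin{enumerate}
\item $\partial\Phi(x)$ consists of the positive $f$ with $\|f\|\le\nu(x)^{p-1}$ and $f(x)=\nu(x)^p$.
\item If $a,b\ge0$ and $\nu(a-b)=\|a\|$, then $\partial\Phi(a-b)$ consists of the functionals which norm $a$ and vanish at $b$.
\item The functionals norming $a\oplus0$ are those of the form $f\oplus0$, where $f$ norms $a$.
\end{enumerate}
\end{lemma}

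\begin{proof}
By the chain rule, $f\in\partial\Phi(x)$ if and only if $f\le\nu(x)^{p-1}\nu$ and $f(x)=\nu(x)^p$. If $f\le\lambda\nu$, then $f$ is positive and $\|f\|\le\lambda$. The converse holds because $f(y)\le f(y_+)$ when $f$ is positive. This proves (1). Part (2) follows from (1) and the inequality $f(a-b)\le\|f\|\|a\|-f(b)$. If $F$ norms $a\oplus0$ and $b\ge0$, then
$$tF(0\oplus b)\le\Phi(a\oplus tb)-\Phi(a\oplus0)=t^p\Phi(b)\qquad(t>0).$$
Since $p>1$, we get $F(0\oplus b)=0$, and (3) follows from Lemma \ref{basic}(4).
\end{proof}

The Banach space ultraproduct of complete $L^p$ matrix gauge spaces is again such a space, with $\nu((x_j))=\lim_\cU\nu(x_j)$. If $V$ is approximately decomposable and $\cU$ is a free ultrafilter on $\mathbb{N}$, then the ultrapower $V_\cU$ is decomposable.

\section{Orthogonality and duality}

For positive matrices $a,b$ of the same size, we write $a\perp b$ if $\nu(a-b)=\|a\|$. In the next three lemmas, $V$ is decomposable. By Lemma \ref{subdiff}, $a\perp b$ holds exactly when some functional norming $a$ vanishes at $b$. In particular, if $a\perp b$ and $0\le c\le tb$ for some $t>0$, then $a\perp c$.

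\begin{lemma} \label{symmetric}
If $a\perp b$, then $b\perp a$.
\end{lemma}

\begin{proof}
Let $e=(1,0)^T$, $v=(\cos\theta,\sin\theta)^T$ and $w=(-\sin\theta,\cos\theta)^T$, with $0<\theta<\pi/2$. Set $x=a\otimes ee^*-b\otimes vv^*$. Then $\|x_+\|=\nu(x)\le\|a\|$. On the other hand, $(x_+)_{11}\ge x_{11}\ge a-b$, so $\|(x_+)_{11}\|\ge\|a\|$. By parts (2) and (3) of Lemma \ref{basic}, $x_+=a'\otimes ee^*$ for some $a'$. Hence
$$x_-=(a'-a)\otimes ee^*+b\otimes vv^*.$$
Compressing this positive matrix by $w$ shows that $a'\ge a$. Therefore $x_-\ge b\otimes vv^*$, and so $\nu(-x)\ge\|b\|$. Letting $\theta\to0$ gives $\nu(b-a)\ge\|b\|$. The opposite inequality follows from monotonicity.
\end{proof}

\begin{lemma} \label{congruence}
Let $a\in M_n(V)$ and $b\in M_m(V)$ be positive and let $\g\in M_{m,n}$. Then $a\perp\g^*b\g$ if and only if $\g a\g^*\perp b$. Moreover, if $a\perp c$ and $a\perp d$, then $a\perp c+d$.
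\end{lemma}

\begin{proof}
We may assume that $\g$ is a contraction, and hence the upper left corner of a unitary $u\in M_{m+n}$. By Lemma \ref{subdiff}(3), a positive matrix $C$ satisfies $a\oplus0\perp C$ if and only if $a\perp C_{11}$. Therefore
$$a\perp\g^*b\g\iff a\oplus0\perp u^*(b\oplus0)u\iff u(a\oplus0)u^*\perp b\oplus0.$$
By Lemma \ref{symmetric} and the same observation, the last condition is equivalent to $\g a\g^*\perp b$.

Now suppose that $a\perp c$ and $a\perp d$. Then $c\oplus d\perp a\oplus a$ by (G2) and symmetry. For $\g=\left[\begin{smallmatrix}1_n\\1_n\end{smallmatrix}\right]$ we have $\g a\g^*\le2(a\oplus a)$, so $c\oplus d\perp\g a\g^*$. Hence $a\perp\g^*(c\oplus d)\g=c+d$.
\end{proof}

\begin{lemma} \label{additive}
If $a\perp b$, then $\|a+b\|^p=\|a\|^p+\|b\|^p$, and every functional norming $a$ vanishes at $b$. Thus any two functionals norming $a$ vanish at the same positive matrices.
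\end{lemma}

\begin{proof}
With $e,v,w$ as above and $0\le\theta\le\pi/2$, set $c_\theta=a\otimes vv^*+b\otimes ee^*$. The compression of $c_\theta$ by $w$ is $(\sin^2\theta)b$, so $c_\theta\perp a\otimes ww^*$ by Lemma \ref{congruence}. Choose $F\in\partial\Phi(c_\theta)$ vanishing at $a\otimes ww^*$. The form $(\xi,\eta)\mapsto F(a\otimes\xi\eta^*)$ is positive, so $F$ also vanishes at $a\otimes(vw^*+wv^*)$, which is the derivative of $c_\theta$. Hence
$$\Phi(c_{\theta'})-\Phi(c_\theta)\ge F(c_{\theta'}-c_\theta)\ge-K|\theta'-\theta|^2,$$
where $K$ depends only on $a$ and $b$. Exchanging $\theta$ and $\theta'$, we see that $\Phi(c_\theta)$ is constant. Its values at $0$ and $\pi/2$ give the first claim. If $f$ norms $a$, it follows that $tf(b)\le\Phi(a+tb)-\Phi(a)=t^p\Phi(b)$ for all $t>0$, so $f(b)=0$.
\end{proof}

\begin{proposition} \label{reflexive}
A complete, approximately decomposable $L^p$ matrix gauge space $V$ is reflexive and decomposable. Every positive functional on $M_n(V)$ norms some positive matrix.
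\end{proposition}

\begin{proof}
Suppose that $V_{sa}$ is not reflexive. By Theorem \ref{James}, the decomposable space $V_\cU$ contains self-adjoint unit vectors $x,y$ with $\|x\pm y\|=2$. By subadditivity of $\nu$ and strict convexity of the two-dimensional $\ell^p$ norm, the four numbers $\nu(\pm x),\nu(\pm y)$ are all equal to $r=2^{-1/p}$, and $\nu(x\pm y)=2r$. Take $f\in\partial\Phi(\frac{x+y}2)$ and $g\in\partial\Phi(\frac{x-y}2)$. By Lemma \ref{subdiff}(1),
$$f\in\partial\Phi(x)\cap\partial\Phi(y),\qquad g\in\partial\Phi(x)\cap\partial\Phi(-y).$$
So $f$ and $g$ both norm $x_+$, while $f(y_-)=0$ and $g(y_-)=r^p$. This contradicts Lemma \ref{additive}.

Thus $V$ is reflexive. As $\nu$ is weakly lower semicontinuous, a weak cluster point of approximate decompositions of $x$ is a Jordan decomposition. Finally, a positive functional $f$ attains its norm at some self-adjoint $x$, and hence at $x_+$. Rescaling $x_+$ gives a matrix normed by $f$.
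\end{proof}

Let $V'$ be the Banach dual of $V$, with $f^*(x)=\overline{f(x^*)}$. We identify $M_n(V')$ with $M_n(V)'$ by $f(x)=\sum f_{ij}(x_{ij})$, and for self-adjoint $f$ we set
$$\nu'(f)=\sup\{f(a):a\ge0,\ \|a\|\le1\}.$$

\begin{proposition} \label{dual}
If $V$ is complete and decomposable, then $(V',\nu')$ is a complete decomposable $L^q$ matrix gauge space. Its positive matrices are the positive functionals, and its norm on self-adjoint matrices is the dual norm.
\end{proposition}

\begin{proof}
Property (G1) follows from $(\g f\g^*)(x)=f(\g^Tx\overline{\g})$. Property (G2) follows from (G2) for $V$, Lemma \ref{basic}(2) and H\"older's inequality. The description of the positive cones and (G3) are clear. We have $f(x)\le\nu'(f)\|x_+\|+\nu'(-f)\|x_-\|$, and also $\|a-b\|^p\le\|a\|^p+\|b\|^p$ for $a,b\ge0$. These two inequalities show that the dual norm of $f$ is $(\nu'(f)^q+\nu'(-f)^q)^{1/q}$.

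Given a self-adjoint $f$, choose by reflexivity a point $x$ maximizing $f(x)-\Phi(x)-\Phi(-x)$. Then $f=g-h$ with $g\in\partial\Phi(x)$ and $h\in\partial\Phi(-x)$. Since $g$ norms $x_+$ and $h(x_+)=0$, we get $\nu'(f)\ge\|g\|$. Equality holds because $f\le g$. In the same way, $\nu'(-f)=\|h\|$.
\end{proof}

By reflexivity, the norming pairs of $V'$ are those of $V$, read in the opposite order.

\section{Splitting positive matrices}

Throughout this section, $V$ is complete and decomposable and $p\ne2$. The restriction on $p$ is used in the following way. We rescale a functional, pass to a matrix which it norms, and then undo the scaling. This procedure preserves orthogonality. However, it changes the relative sizes of the diagonal blocks, because the middle step is homogeneous of degree $q-1\ne1$.

\begin{lemma} \label{key}
Let $f$ and $F$ be positive functionals on $M_n(V)$ and $M_{2n+k}(V)$ such that $F(y\oplus0_k)=(f\oplus f)(y)$ for all $y\in M_{2n}(V)$. Let $x\in M_{2n}(V)_{sa}$, and suppose that there is $A\ge0$ with $F(A)=0$ and $A\ge x\oplus0_k$. If $x_{11}=c-d$ with $c,d\ge0$ and $f(d)=0$, then $f(c)=0$.
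\end{lemma}

\begin{proof}
We use blocks of sizes $n,n,k$. For $t,\e>0$ let
$$\g=\diag(1,t^{-1},1),\qquad\kappa=\diag(1,1,\e^{-1}),\qquad\delta=(\g\kappa)^{-1}.$$
The positive functional $G=F(\delta\,\cdot\,\delta)$ vanishes at $\g\kappa A\kappa\g$. Choose $B\ge0$ normed by $G$. Then $B\perp\g\kappa A\kappa\g$, so $\g B\g\perp\kappa A\kappa$ by Lemma \ref{congruence}. Let $H$ norm $\g B\g$. Since $H(\kappa A\kappa)=0$ and $\kappa A\kappa\ge x\oplus0$, we have
\begin{equation} \label{Hneg} H(x\oplus0)\le0. \end{equation}

Fix $t$ and let $\e\to0$. Then $G\to f\oplus t^2f\oplus0$ in norm. So $\|B\|^p$ and $f(B_{11})+t^2f(B_{22})$ both tend to $s=(1+t^{2q})\|f\|^q$. By Young's inequality and Lemma \ref{basic}(2),
\begin{align*}
f(B_{11})+t^2f(B_{22})&\le\Big(\frac{\|B_{11}\|^p}p+\frac{\|f\|^q}q\Big)+\Big(\frac{\|B_{22}\|^p}p+\frac{t^{2q}\|f\|^q}q\Big)+\frac{\|B_{33}\|^p}p\\
&\le\frac{\|B\|^p}p+\frac sq.
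\end{align*}
Both ends tend to $s$, so each of the inequalities is asymptotically an equality. Consequently,
$$\|B_{11}\|^p\to\|f\|^q,\quad f(B_{11})\to\|f\|^q,\quad\|B_{22}\|\to t^{2(q-1)}\|f\|^{q-1},\quad\|B_{33}\|\to0.$$
The diagonal blocks of $\g B\g$ are $B_{11}$, $t^{-2}B_{22}$ and $B_{33}$. The norm of the middle one tends to $t^{2(q-2)}\|f\|^{q-1}$. Since $q\ne2$, a suitable choice of $t$ makes this as small as we wish.

We can therefore choose a sequence of parameters $(t_j,\e_j)$ along which the second and third diagonal blocks of $\g B\g$ tend to zero, while $\|B_{11}\|^p$ and $f(B_{11})$ tend to $\|f\|^q$. By Lemma \ref{basic}(3), the matrices $\g B\g$ define an element $b\oplus0\oplus0$ over $V_\cU$, and $b$ is normed by the canonical extension of $f$. The functionals $H$ define a functional norming $b\oplus0\oplus0$. By Lemma \ref{subdiff}(3) it has the form $h\oplus0\oplus0$, where $h$ norms $b$, and \eqref{Hneg} gives $h(c)\le h(d)$. By Lemma \ref{additive}, applied in $V_\cU$, the functionals $f$ and $h$ vanish at the same positive matrices. Hence $h(d)=0$, so $h(c)=0$, and so $f(c)=0$.
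\end{proof}

\begin{proposition} \label{splitting}
Suppose that
$$P=\begin{bmatrix}c&y_1&y_2\\y_1^*&r_1&0\\y_2^*&0&r_2\end{bmatrix}\ge0,$$
where the blocks lie in $M_n(V)$. Then there are $c_1,c_2\ge0$ such that $c_1+c_2\le c$ and $\smat{c_i}{y_i}{y_i^*}{r_i}\ge0$ for $i=1,2$.
\end{proposition}

\begin{proof}
Fix $0<\eta<1$. For $c_1,c_2\in M_n(V)_{sa}$, put
$$z=c_1+c_2-\frac{c}{1-\eta},\qquad R_i=\mat{c_i}{y_i}{y_i^*}{r_i},\qquad\Psi=\Phi(z)+\Phi(-R_1)+\Phi(-R_2).$$
The function $\Psi$ is continuous and convex in $(c_1,c_2)$. Its sublevel sets are bounded, since $\nu(-c_i)\le\nu(-R_i)$ and $\nu(c_i)\le\nu(z)+\nu(-c_{3-i})+\|c\|/(1-\eta)$. By reflexivity, $\Psi$ attains its minimum. We work at a minimizer and show that $\Psi=0$ there.

Since $0\in\partial\Psi$, there are $f\in\partial\Phi(z)$ and $F_i\in\partial\Phi(-R_i)$ such that
\begin{equation} \label{corner} F_i(d\oplus0)=f(d)\qquad(d\in M_n(V),\ i=1,2).\end{equation}
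By Lemma \ref{subdiff}, $f$ norms $z_+$, $f(z_-)=0$ and $F_i((R_i)_+)=0$. Let $u$ be the scalar unitary
$$u(\xi_1,\zeta_1,\xi_2,\zeta_2)=\Big(\frac{\xi_1+\xi_2}{\sqrt2},\frac{\xi_1-\xi_2}{\sqrt2},\zeta_1,\zeta_2\Big),$$
and set $R=u(R_1\oplus R_2)u^*$, $A=u((R_1)_+\oplus(R_2)_+)u^*$ and $F=(F_1\oplus F_2)(u^*\,\cdot\,u)$. Then $A\ge0$, $A\ge R$ and $F(A)=0$. By \eqref{corner}, the restriction of $F$ to the first two block rows and columns is $f\oplus f$. Consider
$$N=\begin{bmatrix}\frac{c}{2(1-\eta)}&0&y_1/\sqrt2&y_2/\sqrt2\\0&\frac{c}{2\eta}&y_1/\sqrt2&-y_2/\sqrt2\\y_1^*/\sqrt2&y_1^*/\sqrt2&r_1&0\\y_2^*/\sqrt2&-y_2^*/\sqrt2&0&r_2\end{bmatrix}.$$
This matrix is a sum of two positive matrices. The first is the conjugate of $P$ by $\diag((2-2\eta)^{-1/2},\sqrt{1-\eta},\sqrt{1-\eta})$, placed in positions $1,3,4$. The second is the conjugate of $P$ by $\diag((2\eta)^{-1/2},\sqrt\eta,-\sqrt\eta)$, placed in positions $2,3,4$. The last two block rows and columns of $N$ agree with those of $R$. Hence $R-N=x\oplus0$ for some $x\in M_{2n}(V)_{sa}$, and $x_{11}=z/2$. Thus $A\ge x\oplus0$, and Lemma \ref{key} gives $f(z_+)=0$.

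It follows that $z_+=0$ and $f=0$. By \eqref{corner} and Lemma \ref{basic}(4),
$$\nu(-R_i)^p=F_i(-R_i)=-F_i(0\oplus r_i)\le0.$$
So $R_1,R_2\ge0$ and $c_1+c_2\le c/(1-\eta)$. A weak cluster point of $(c_1,c_2)$ as $\eta\to0$ has the required properties.
\end{proof}

We call a decomposable space \textbf{hereditary} if, whenever a positive functional vanishes at positive matrices $a$ and $b$, it vanishes at both parts of every Jordan decomposition of $a-b$.

\begin{theorem} \label{hereditary}
If $p\ne2$, then every complete decomposable $L^p$ matrix gauge space is hereditary.
\end{theorem}

\begin{proof}
Let $h$ be a positive functional with $h(a)=h(b)=0$, and let $x=a-b$. Write $w=x_+$ and $r=a+b$, and let $f$ norm $w$. Then $f(x_-)=0$. For $t>0$, put $\rho=tr+t^{-1}x_-$ and $\sigma=t^{-1}r+tx_-$. Then
$$\mat{\rho}{w}{w}{\sigma}=\mat{tr}{x}{x}{t^{-1}r}+\mat{t^{-1}x_-}{x_-}{x_-}{tx_-}\ge0.$$
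With $\zeta=(1,1,-1)^T$, it follows that
$$\begin{bmatrix}w&w&-w\\w&\rho+w&0\\-w&0&\sigma+w\end{bmatrix}=w\otimes\zeta\zeta^*+\left(0\oplus\mat{\rho}{w}{w}{\sigma}\right)\ge0.$$
Take $c_1,c_2$ as in Proposition \ref{splitting}. Compressing the two resulting $2\times2$ matrices by $(1,-1)$ and $(1,1)$ gives $w-c_1\le\rho$ and $w-c_2\le\sigma$. Since $c_1\le w-c_2$, we obtain
$$0\le c_1\le w,\qquad f(c_1)\le f(\sigma)=f(r)/t,\qquad h(w-c_1)\le h(\rho)=h(x_-)/t.$$
Let $c$ be a weak cluster point of $c_1$ as $t\to\infty$. Then $0\le c\le w$, $f(c)=0$ and $h(w-c)=0$. So $w\perp c$, hence $c\perp w$, and hence $c\perp c$. This means that $c=0$. Therefore $h(x_+)=0$, and $h(x_-)=h(x_+)-h(x)=0$.
\end{proof}

\section{Multipliers}

We now construct a $C^*$-algebra acting on $V$. In this section $V$ is nonzero, complete and decomposable, and both $V$ and $V'$ are hereditary. For $p\ne2$ the last assumption is automatic, by Proposition \ref{dual} and Theorem \ref{hereditary}. For a positive $a\in M_n(V)$, define
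\begin{gather*}
F_a=\{b\ge0:a\perp b\},\qquad F_a'=\{g\in M_n(V)':g\ge0,\ g(a)=0\},\\
Y_a=F_a-F_a,\qquad Z_a=\{x\in M_n(V)_{sa}:g(x)=0\text{ for all }g\in F_a'\}.
\end{gather*}
By Lemma \ref{additive}, $F_a$ is the set of positive matrices in the kernel of any functional norming $a$. By Lemmas \ref{symmetric} and \ref{additive}, a norming pair $(b,g)$ satisfies $b\in F_a$ if and only if $g\in F_a'$.

\begin{lemma} \label{projection}
We have $M_n(V)_{sa}=Y_a\oplus Z_a$. The projection $P_a$ onto $Y_a$ along $Z_a$ satisfies $\nu(P_ax)\le\nu(x)$, and in particular it is positive.
\end{lemma}

\begin{proof}
If $y\in Y_a$, then $y_\pm\in F_a$ because $V$ is hereditary. Since $\|y_\pm\|\le\|y\|$ and $F_a$ is weakly closed, reflexivity shows that $Y_a$ is closed. In the same way, $Y'=F_a'-F_a'$ is closed, and $g_\pm\in F_a'$ for $g\in Y'$.

Let $y\in Y_a$ and $z\in Z_a$. Any $g\in\partial\Phi(y)$ norms $y_+$ and so lies in $F_a'$. Thus $\nu(y)^p=g(y+z)\le\nu(y)^{p-1}\nu(y+z)$, which gives $\nu(y)\le\nu(y+z)$. In particular, the sum $Y_a+Z_a$ is direct and closed.

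Suppose that a self-adjoint functional $g$ annihilates this sum. By reflexivity, the annihilator of $Z_a$ is $Y'$, so $g_\pm\in F_a'$. By Lemma \ref{subdiff} for $V'$, there is $b\ge0$ normed by $g_+$ with $g_-(b)=0$. Then $b\in F_a$, and $\|g_+\|^q=g(b)=0$. Likewise $g_-=0$. So the sum is all of $M_n(V)_{sa}$.
\end{proof}

We extend $P_a$ to $M_n(V)$ by complex linearity. A matrix $T\in M_{m,n}(B(V))$ of bounded operators on $V$ acts on the left of $M_{n,k}(V)$ by matrix multiplication. For $y\in M_{k,n}(V)$ we write $yT^\sharp=(Ty^*)^*$. If $T$ is a scalar matrix, then $yT^\sharp=yT^*$.

\begin{lemma} \label{leftproj}
There is an idempotent $L=L_a\in M_n(B(V))$ such that
$$P_{a\oplus0_k}(x)=\big((L\oplus1_k)x\big)(L\oplus1_k)^\sharp$$
for all $k\ge0$ and $x\in M_{n+k}(V)$. Moreover, $La=0$, and $Lb=b$ for $b\in F_a$.
\end{lemma}

\begin{proof}
Write $Q_k=P_{a\oplus0_k}$ and $P=Q_0$. Recall that $F_{a\oplus0}=\{B\ge0:B_{11}\in F_a\}$. Let
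$$\g=\mat{\lambda1_n}{\beta}{0}{\delta}\in M_{n+l,n+k}.$$
Since $\g(a\oplus0)\g^*=|\lambda|^2a\oplus0$, the map $x\mapsto\g x\g^*$ carries $\ker Q_k$ into $\ker Q_l$. If $\beta=0$, it also carries the range of $Q_k$ into the range of $Q_l$, and so it intertwines $Q_k$ and $Q_l$.

Taking $\g=\lambda1_n\oplus1_k$ and comparing the coefficients of $|\lambda|^2$, $\lambda$, $\overline\lambda$ and $1$, we see that $Q_k$ acts separately on the four blocks. It is the identity on the lower right block, since $0\oplus w\in F_{a\oplus0}$ for $w\ge0$. Taking $l=0$ shows that it acts as $P$ on the upper left block. Taking for $\delta$ a coordinate row shows that it acts on each column of the upper right block by the same idempotent $L$, namely the one given by $Q_1$. Thus
$$Q_k\mat{x}{y}{z}{w}=\mat{Px}{Ly}{zL^\sharp}{w}.$$

It remains to show that $Px=(Lx)L^\sharp$. For $y\in M_n(V)$, the matrix $\smat{0}{y-Ly}{0}{0}$ lies in $\ker Q_n$. Conjugating by $\g=[1_n\ 1_n]$ gives $P(Ly)=Py$. Taking adjoints gives $P(yL^\sharp)=Py$. Now let $x\ge0$. Apply $Q_n$ to $\smat xxxx$, exchange the two block indices, and apply $Q_n$ again. After one more exchange we find that
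$$\mat{Px}{y}{y^*}{Px}\ge0,\qquad\text{where }y=(Lx)L^\sharp.$$
Hence $0\le Px+\re(\lambda y)\le2Px$ whenever $|\lambda|=1$. A functional norming $a$ vanishes at $Px\in Y_a$, so these matrices lie in $F_a$. Thus $y$ is in the range of $P$, and $y=Py=Px$. The general case follows by linearity.

If $b\in F_a$, then $Q_n$ fixes $\smat bbbb$, so $Lb=b$. Since $a\in Z_a$, the positive matrix $Q_n\smat aaaa$ has upper left block $Pa=0$. So $La=0$ by Lemma \ref{basic}(3).
\end{proof}

\begin{definition}
An \textbf{admissible action} of a unital $C^*$-algebra $\cA$ on $V$ is a unital bimodule structure with $(Tx)^*=x^*T^*$ such that, for each $x\in M_n(V)_{sa}$, the following hold.
\begin{enumerate}
\item $\nu(TxT^*)\le\|T\|^2\nu(x)$ for all $T\in M_{m,n}(\cA)$.
\item There are a Jordan decomposition of $x$ and a projection $E\in M_n(\cA)$ with $Ex_+=x_+$ and $Ex_-=0$.
\end{enumerate}
\end{definition}

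For example, the action of $\cM$ on $L^p(\cM)$ is admissible.

\begin{theorem} \label{action}
There is an admissible action of a unital $C^*$-algebra on $V$.
\end{theorem}

\begin{proof}
Let $\cA_0\subset B(V)$ be the unital algebra generated by the entries of all the matrices $L_a$. We first check that its left and right actions commute. Let $a\in M_n(V)$ and $b\in M_m(V)$ be positive. By Lemma \ref{leftproj} with the blocks exchanged, the positive map $P_{0\oplus b}$ leaves upper left blocks unchanged and fixes $a\oplus0$. So it preserves $F_{a\oplus0}$, and its adjoint preserves $F'_{a\oplus0}$. It therefore preserves the range and the kernel of $P_{a\oplus0}$, and the two projections commute. On the upper right block, this says that $(L_ay)L_b^\sharp=L_a(yL_b^\sharp)$ for $y\in M_{n,m}(V)$. Taking $y$ with one nonzero entry, we conclude that $(Sv)T^\sharp=S(vT^\sharp)$ for all $S,T\in\cA_0$ and $v\in V$. Hence for $T\in M_{m,n}(\cA_0)$ the map $x\mapsto TxT^\sharp$ is unambiguous and preserves self-adjointness.

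Let $\cB$ be the set of rectangular matrices $T$ over $\cA_0$ such that
$$\nu\big((T\oplus1_k)x(T\oplus1_k)^\sharp\big)\le\nu(x)$$
for all $k\ge0$ and all self-adjoint $x$ of the appropriate size. It contains the scalar contractions, and it contains each $L_a$ by Lemmas \ref{projection} and \ref{leftproj}. It is closed under products and under $T\mapsto T\oplus1$, and hence under direct sums. It follows that $\cB$ is absolutely convex at each size, since a convex combination of $S$ and $T$ is a compression of $S\oplus T$. It is absorbing, since it spans each $M_{m,n}(\cA_0)$. Applying the defining inequality to $\smat{0}{y}{y^*}{0}$ gives $\|Ty\|\le\|y\|$ for $T\in\cB$.

The Minkowski functionals of $\cB$ are therefore norms which satisfy the hypotheses of Theorem \ref{BRS}, and we may regard $\cA_0$ as a unital subalgebra of some $B(H)$. Each $L_a$ is then a contractive idempotent on $H^n$, and hence an orthogonal projection. So the generating set of $\cA_0$ is closed under adjoints, and the closure $\cA$ of $\cA_0$ is a $C^*$-algebra. The left action extends to $\cA$ by continuity, and we define the right action by $xT=(T^*x^*)^*$. Then $TxT^*=TxT^\sharp$, which gives (1). Since $x_+\perp x_-$, the projection $E=1-L_{x_+}$ satisfies (2).
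\end{proof}

\section{Representations of $L^p$ matrix gauge spaces}

In this section we identify $V$ with a Haagerup space. Until Theorem \ref{mainThm}, $V$ is complete and decomposable and carries an admissible action of $\cA$. As in Lemma \ref{basic}, we have $\|TyS\|\le\|T\|\|y\|\|S\|$ for matrices $T,S$ over $\cA$.

Given a norming pair $(a,f)$ of size $n$, we call $\varphi(T)=f(Ta)$ its \textbf{associated functional} on $M_n(\cA)$. Since $\|\varphi\|\le\|f\|\|a\|=\varphi(1)$, it is positive. Taking adjoints shows that also $\varphi(T)=f(aT)$. Our aim is to prove that $a$ behaves like the $p$th root of $\varphi$.

Let $(b,g)$ be a second norming pair, of size $m$, with associated functional $\psi$. We consider four positive sesquilinear forms on $M_{m,n}(\cA)$:
\begin{align*}
\alpha(T,S)&=f(S^*Ta)=\varphi(S^*T),&\sigma(T,S)&=g(TaS^*),\\
\beta(T,S)&=g(bTS^*)=\psi(TS^*),&\tau(T,S)&=f(S^*bT).
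\end{align*}
For $T\in M_{m,n}(\cA)$ and real $\e$, we will use the unitary
\begin{equation} \label{rotation}
U=\exp\mat{0}{-\e T^*}{\e T}{0}=\mat{1-\frac{\e^2}2T^*T}{-\e T^*}{\e T}{1-\frac{\e^2}2TT^*}+O(\e^3).
\end{equation}

\begin{lemma} \label{forms}
For all $t>0$, we have $t\sigma+t^{p-1}\tau\le t^p\alpha+\beta$ as quadratic forms.
\end{lemma}

\begin{proof}
Since $f\oplus g$ norms $a\oplus b$, we have $(f\oplus g)(U(a\oplus b)U^*)\le f(a)+g(b)$. By \eqref{rotation}, the left side equals
$$f(a)+g(b)+\e^2(\sigma+\tau-\alpha-\beta)(T,T)+O(\e^3).$$
This proves the case $t=1$. For general $t$, replace $(a,f)$ by $(ta,t^{p-1}f)$.
\end{proof}

\begin{lemma} \label{overlap}
Let $c\in M_n(V)$ be positive, let $x=a-c$, and let $E$ be a projection with $Ex_+=x_+$ and $Ex_-=0$. Then $\varphi(1-E)\le f(c)$.
\end{lemma}

\begin{proof}
Put $D=1-E$. Then $Dc=Da+x_-$ and $DcD=DaD+x_-$. So $f(Dc)=s$, where $s=\varphi(D)+f(x_-)$. Lemma \ref{forms}, applied to two copies of $(a,f)$, gives $f(DaD)\le\varphi(D)$, and hence $f(DcD)\le s$. By the Cauchy-Schwarz inequality, $s^2\le f(DcD)f(c)\le sf(c)$. Thus $\varphi(D)\le s\le f(c)$.
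\end{proof}

The next lemma provides approximate solutions of the equation $Sa+bS=bT$.

\begin{lemma} \label{sylvester}
For each $T\in M_{m,n}(\cA)$ there are $S_\e,T_\e\in M_{m,n}(\cA)$, for $0<\e<1$, which are bounded with respect to $\alpha+\beta$ and satisfy
$$S_\e a+bS_\e-bT_\e\to0\ \text{ weakly},\qquad\alpha(T-T_\e,T-T_\e)\to0\qquad(\e\to0).$$
\end{lemma}

\begin{proof}
With $U$ as in \eqref{rotation}, let
$$x=(a\oplus0)-U(0\oplus b)U^*=\mat{a}{\e T^*b}{\e bT}{-b}+O(\e^2),$$
and choose a projection $E$ with $Ex_+=x_+$ and $Ex_-=0$. Lemma \ref{overlap}, for the norming pair $(a\oplus0,f\oplus0)$, gives
$$\varphi(1-E_{11})\le f(U_{12}bU_{12}^*)=O(\e^2).$$
Next apply it to $-x$, $1-E$ and the norming pair $(U(0\oplus b)U^*,(0\oplus g)(U^*\cdot U))$. This gives $\psi((U^*EU)_{22})\le g(U_{12}^*aU_{12})=O(\e^2)$. Since $R\mapsto\psi((R^*R)_{22})^{1/2}$ is a continuous seminorm and $\|EU-E\|=O(\e)$, we obtain $\psi(E_{22})=O(\e^2)$.

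Set $S_\e=E_{21}/\e$ and $T_\e=TE_{11}$. We have $E_{21}^*E_{21}\le1-E_{11}$ and $E_{21}E_{21}^*\le E_{22}$, so both families are bounded with respect to $\alpha+\beta$. Also $\alpha(T-T_\e,T-T_\e)\le\|T\|^2\varphi(1-E_{11})\to0$. Since $Ex=x_+$ is self-adjoint, $Ex=xE$. The lower left block of this equation reads
$$S_\e a+bS_\e-bT_\e=-E_{22}bT+O(\e).$$

It remains to show that $E_{22}b\to0$ weakly. Positive functionals span the dual, so let $k$ be one. It norms some $c\ge0$. Lemma \ref{forms}, applied to $(b,g)$ and $(c,k)$, gives
$$t\,k(E_{22}bE_{22})\le t^p\psi(E_{22})+k(c)\qquad(t>0).$$
Letting $\e\to0$ and then $t\to\infty$, we get $k(E_{22}bE_{22})\to0$. Finally, $|k(E_{22}b)|^2\le k(E_{22}bE_{22})k(b)$.
\end{proof}

We can now show that $\sigma$ is a weighted geometric mean of $\alpha$ and $\beta$, in the sense of the functional calculus of Pusz and Woronowicz \cite{PW}. We regard $\varphi$ and $\psi$ as normal functionals on matrices over $\cA^{**}$, with densities $h_\varphi$ and $h_\psi$.

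\begin{proposition} \label{mean}
For all $T\in M_{m,n}(\cA)$,
$$g(TaT^*)=\tr\big(h_\psi^{1/q}\,T\,h_\varphi^{1/p}\,T^*\big).$$
\end{proposition}

\begin{proof}
Let $H$ be the Hilbert space obtained from $M_{m,n}(\cA)$ and the form $\alpha+\beta+\sigma+\tau$ by separation and completion. Let $A,B,C,D$ be the positive operators on $H$ which represent $\alpha,\beta,\sigma,\tau$. Then $A+B+C+D=1$, and by Lemma \ref{forms},
\begin{equation} \label{opineq} tC+t^{p-1}D\le t^pA+B\qquad(t>0).\end{equation}

Put $X=B+D$ and $Y=B+C$. We claim that $YX=B$. Given $T$, let $(\xi,\eta)$ be a weak cluster point in $H\oplus H$ of the pairs $(S_\e,T_\e)$ from Lemma \ref{sylvester}. Apply the functionals $y\mapsto f(S^*y)$ and $y\mapsto g(yS^*)$, for arbitrary $S$, to the first relation in that lemma. This gives
$$(A+D)\xi=D\eta,\qquad(C+B)\xi=B\eta.$$
Adding these equations gives $\xi=X\eta$, and the second then reads $YX\eta=B\eta$. The other relation in Lemma \ref{sylvester} shows that $T-\eta\in\ker A$. By \eqref{opineq} with $t\to\infty$, the operators $C$ and $D$ vanish on $\ker A$. So $B$, $X$ and $Y$ are all the identity there. Hence $YXT=BT$, which proves the claim.

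Since $B$ is self-adjoint, the positive contractions $X$ and $Y$ commute, and
$$A=(1-X)(1-Y),\quad B=XY,\quad C=(1-X)Y,\quad D=X(1-Y).$$
At a point $(x,y)$ of their joint spectrum, \eqref{opineq} becomes
$$\big(t(1-x)-x\big)\big(t^{p-1}(1-y)-y\big)\ge0\qquad(t>0).$$
The two factors must change sign at the same point $\lambda\in[0,\infty]$. If $0<\lambda<\infty$, then $x=\lambda(1-x)$ and $y=\lambda^{p-1}(1-y)$, so $B=\lambda^pA$ and $C=\lambda^{p-1}A$ at $(x,y)$. Otherwise $x=y\in\{0,1\}$, and $C=AB=0$ at $(x,y)$. We conclude that $C=A^{1/p}B^{1/q}$.

This identity can be expressed in terms of $\alpha$ and $\beta$ alone. By \eqref{opineq}, $A+B\ge\frac12$, so $\alpha+\beta$ is an equivalent inner product on $H$. In this inner product, $\alpha$ is represented by $K=(A+B)^{-1}A$. Therefore
\begin{equation} \label{PWformula}
\sigma(T,T)=(\alpha+\beta)\big(K^{1/p}(1-K)^{1/q}T,\,T\big).
\end{equation}

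The same argument applies to the action of $\cA^{**}$ on $L^p(\cA^{**})$, with the norming pairs $(h_\varphi^{1/p},\tr(h_\varphi^{1/q}\,\cdot\,))$ and $(h_\psi^{1/p},\tr(h_\psi^{1/q}\,\cdot\,))$. Their associated functionals are $\varphi$ and $\psi$. By Kaplansky's density theorem, $M_{m,n}(\cA)$ is dense in $M_{m,n}(\cA^{**})$ with respect to $\alpha+\beta$. So the right side of \eqref{PWformula} is the same in the two settings. Equating the left sides proves the proposition.
\end{proof}

We are ready to prove the main theorem.

\begin{theorem} \label{mainThm}
Let $1<p<\infty$ with $p\ne2$, and let $V$ be a complete $L^p$ matrix gauge space. The following are equivalent.
\begin{enumerate}
\item There are a von Neumann algebra $\cM$ and a completely gauge isometric bijection $V\to L^p(\cM)$.
\item $V$ is decomposable.
\item $V$ is approximately decomposable.
\end{enumerate}
\end{theorem}

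\begin{proof}
By Example \ref{concrete} and Proposition \ref{reflexive}, we need only show that (2) implies (1). We may assume that $V\ne0$. By Proposition \ref{dual} and Theorem \ref{hereditary}, $V$ and $V'$ are hereditary. So Theorem \ref{action} provides an admissible action of a $C^*$-algebra $\cA$.

For a norming pair $(b,g)$, let $h_{b,g}$ be the density of its associated functional. Let $\cM$ be the weak$^*$ closed ideal of $\cA^{**}$ generated by the entries of the support projections $s(h_{b,g})$, taken over all norming pairs of all sizes. This is a von Neumann algebra, and each $h_{b,g}$ is a matrix over $L^1(\cM)$.

We first record a separation property. Suppose that $\xi\in M_n(L^p(\cM))$ and that
\begin{equation} \label{total} \tr(h_{b,g}^{1/q}T\xi T^*)=0\end{equation}
for all $m$, all norming pairs $(b,g)$ of size $m$, and all $T\in M_{m,n}(\cA)$. By polarization, $\tr(h_{b,g}^{1/q}T\xi S^*)=0$ for all $S,T\in M_{m,n}(\cA)$. This expression is weak$^*$ continuous in each variable, so $s(h_{b,g})T\xi=0$ for all $T\in M_{m,n}(\cA^{**})$. Hence $\cM$ annihilates the entries of $\xi$, and $\xi=0$. The same argument works with $p$ and $q$ exchanged.

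For a positive $a\in M_n(V)$, choose $f$ norming $a$ and set $\Lambda_n(a)=h_{a,f}^{1/p}$. By Proposition \ref{mean},
\begin{equation} \label{pairing} \tr(h_{b,g}^{1/q}T\Lambda_n(a)T^*)=g(TaT^*).\end{equation}
The right side does not involve $f$, and it is linear in $a$. By the separation property, $\Lambda_n$ is well defined, additive and positively homogeneous. It therefore extends to a self-adjoint linear map on $M_n(V)$ satisfying \eqref{pairing}. Using the separation property again, we find that
\begin{equation} \label{module} \Lambda_l(RxR^*)=R\Lambda_n(x)R^*\qquad(R\in M_{l,n}(\cA)).\end{equation}
Taking for $R$ scalar rows and polarizing, we see that $\Lambda_n$ is the entrywise action of $\Lambda=\Lambda_1$.

Let $x\in M_n(V)_{sa}$, and choose a projection $E$ with $Ex_+=x_+$ and $Ex_-=0$. The functional associated with $x_+$ vanishes at $1-E$, and the one associated with $x_-$ vanishes at $E$. So $\Lambda_n(x_+)$ and $\Lambda_n(x_-)$ have orthogonal supports, and they are the positive and negative parts of $\Lambda_n(x)$. If $f$ norms $x_+$, then
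$$\|\Lambda_n(x)_+\|_p^p=\tr(h_{x_+,f})=f(x_+)=\nu(x)^p.$$
Thus $\Lambda$ is completely gauge isometric, and its range is closed. By \eqref{module}, the range contains $T^*h_{b,g}^{1/p}T$ for every norming pair $(b,g)$ and every column $T$ over $\cA$ of matching size. By the separation property \eqref{total} with $p$ and $q$ exchanged, no nonzero element of $L^q(\cM)$ annihilates all of these. Hence $\Lambda$ is surjective.
\end{proof}

\section{Applications and examples}

We first restate the theorem without reference to gauges. Conditions (2) and (3) below are Karn's axioms for an order smooth $p$-normed space \cite{Karn1}. Condition (2) is the $\ell^p$ version of the normality condition in \cite{Russell}.

\begin{corollary} \label{normForm}
Let $1<p<\infty$ with $p\ne2$. Let $V$ be a $*$-vector space with complete norms on the spaces $M_n(V)$ and with closed cones in the spaces $M_n(V)_{sa}$, which are preserved by the maps $x\mapsto\g x\g^*$ for $\g\in M_{m,n}$. Then there is a bijection from $V$ onto some $L^p(\cM)$ which induces a self-adjoint isometric order isomorphism $M_n(V)\to L^p(M_n(\cM))$ for every $n$ if and only if the following hold at every matrix level.
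\begin{enumerate}
\item $\|x^*\|=\|x\|$, $\|\g x\delta\|\le\|\g\|\|x\|\|\delta\|$ for scalar $\g,\delta$, and $\|x\oplus y\|^p=\|x\|^p+\|y\|^p$.
\item If $x\le y\le z$, then $\|y\|^p\le\|x\|^p+\|z\|^p$.
\item For self-adjoint $x$ and $\e>0$, there are $a,b\ge0$ with $x=a-b$ and $\|a\|^p+\|b\|^p\le\|x\|^p+\e$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity follows from Example \ref{concrete} and Lemma \ref{basic}. Conversely, set $\nu(x)=\inf\{\|a\|:a\ge0,\ a\ge x\}$. This is sublinear and satisfies (G1). It satisfies (G2), since (1) implies that $\|A\|^p\ge\|A_{11}\|^p+\|A_{22}\|^p$. By (2) and (3), $\|x\|^p=\nu(x)^p+\nu(-x)^p$ for self-adjoint $x$. This gives (G3), and shows that the decompositions in (3) are approximate Jordan decompositions. Since the cones are closed, $\nu$ induces the given order. It also induces the given norms, because
$$2\,\nu\left(\smat{0}{y}{y^*}{0}\right)^p=\left\|\smat{0}{y}{y^*}{0}\right\|^p=\|y\oplus y^*\|^p=2\|y\|^p.$$
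Now apply Theorem \ref{mainThm}.
\end{proof}

\begin{corollary} \label{permanence}
Let $1<p<\infty$ with $p\ne2$, and let $\mathcal{L}_p$ be the class of $L^p$ matrix gauge spaces isomorphic to some $L^p(\cM)$.
\begin{enumerate}
\item $\mathcal{L}_p$ is closed under ultraproducts. If an ultrapower of a complete space $V$ lies in $\mathcal{L}_p$, then so does $V$.
\item The direct limit of any directed system of spaces in $\mathcal{L}_p$ and completely gauge contractive maps lies in $\mathcal{L}_p$.
\item The range of a completely gauge contractive projection on a space in $\mathcal{L}_p$ lies in $\mathcal{L}_p$.
\end{enumerate}
\end{corollary}

\noindent In (2), the direct limit of $(V_i,\phi_{ji})$ is obtained by separating and completing the algebraic direct limit with respect to $\nu(x)=\lim_j\nu(\phi_{ji}(x))$. A map between decomposable spaces is completely gauge contractive exactly when it is positive and contractive at every matrix level.

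\begin{proof}
Jordan decompositions pass to ultraproducts. If a matrix $x$ over $V$ has a Jordan decomposition over $V_\cU$ with positive part $(a_j)$, then the expressions $x=a_j-(a_j-x)$ show that $V$ is approximately decomposable. This proves (1). For (2), take Jordan decompositions of $\phi_{ji}(x)$ for large $j$. Their images in the limit are approximate decompositions of $x$, and the existence of approximate decompositions passes from a dense subspace to its closure. For (3), if $x=Px$, then $x=Px_+-Px_-$ is a Jordan decomposition.
\end{proof}

The first assertion of (1) gives a new proof of Raynaud's theorem \cite{Raynaud} for these exponents, and (3) is known in a stronger form from the work of Arhancet and Raynaud \cite{AR}. Approximate decomposability is a $\forall\exists$ condition, so Theorem \ref{mainThm} is an explicit axiomatization of $\mathcal{L}_p$ in continuous logic, with the gauges as predicates. By \cite{HRR}, matrix norms alone do not suffice for this.

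We finish by showing that the three excluded exponents are true exceptions.

\begin{example} \label{exEnd}
Let $S$ be an operator system, with the $L^\infty$ matrix gauge $\nu(x)=\|x_+\|$. For a nonzero self-adjoint matrix $x$, put $s=\nu(x)$ and $t=\nu(-x)$. Then
$$x=\frac{s(x+t1)}{s+t}-\frac{t(s1-x)}{s+t}$$
is a Jordan decomposition over $S$.

The dual $S'$ carries the $L^1$ matrix gauge $\nu(f)=\sup\{f(a):0\le a\le1\}=\frac12(\|f\|+f(1))$. Extend $f$ to a self-adjoint functional of the same norm on a containing $C^*$-algebra, and decompose it there. This gives $f=g-h$ with $g,h\ge0$ and $g(1)+h(1)=\|f\|$, which is a Jordan decomposition over $S'$.

Now let $S$ be the space of symmetric matrices in $M_2$. The positive cones of $S$ and $S'$ are three-dimensional circular cones, whereas the only three-dimensional von Neumann algebra is $\complex^3$. So Theorem \ref{mainThm} fails for $p=\infty$ and for $p=1$.
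\end{example}

The next example is built from Pisier's operator Hilbert space. A similar self-dual operator system was studied by Ng and Paulsen \cite{NP}.

\begin{example} \label{exTwo}
Let $V=\complex\oplus\complex\oplus\complex^2\oplus\complex^2$, with $(s,t,v,w)^*=(\overline s,\overline t,\overline w,\overline v)$. Identify $M_n(V)_{sa}$ with the triples $(a,b,x)$, where $a,b\in(M_n)_{sa}$ and $x=(x_1,x_2)\in M_n^2$. Give it the inner product
$$\tr(aa')+\tr(bb')+2\re\sum\nolimits_k\tr(x_kx_k'^*).$$
For $y\in M_m^2$, let $N(y)=\|\sum y_k\otimes\overline{y_k}\|$. Let $C_n$ be the set of triples $(\alpha\alpha^*,\beta\beta^*,\alpha y\beta^*)$ with $\alpha,\beta\in M_{n,m}$, $y\in M_m^2$ and $N(y)\le1$, where $m$ is arbitrary. The inner product of two triples of this form is
\begin{equation} \label{OH}
\|u\|_2^2+\|w\|_2^2+2\re\sum\nolimits_k\tr(y_kwy_k'^*u^*),\qquad u=\alpha^*\alpha',\quad w=\beta^*\beta'.
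\end{equation}
This is nonnegative by Haagerup's inequality $\|\sum y_k\otimes\overline{y_k'}\|^2\le N(y)N(y')$ (see Chapter 7 of \cite{Pisier}). So $C_n$ is contained in its dual cone.

Conversely, let $(a,b,x)$ lie in the dual cone. Then $a,b\ge0$, and after adding $(\e1,\e1,0)$ we may assume that they are invertible. Write $\alpha=a^{1/2}$, $\beta=b^{1/2}$ and $x=\alpha y\beta$. If $y\ne0$, then \eqref{OH} is nonnegative for $y'=-N(y)^{-1/2}y$ and all $u,w\in M_n$. This forces $N(y)\le1$. Hence the closure of $C_n$ is a self-dual cone.

Every self-adjoint $z$ is therefore a difference $z_+-z_-$ of orthogonal elements of this cone, and $\nu(z)=\|z_+\|$ is the maximum of $\langle z,c\rangle$ over the elements $c$ of the cone with $\|c\|\le1$. The cones are preserved by the maps $z\mapsto\g z\g^*$, so $\nu$ is an $L^2$ matrix gauge and $V$ is decomposable. At the first level the cone is $\{a,b\ge0,\ |x_1|^2+|x_2|^2\le ab\}$, and each of its boundary points lies on an extreme ray. This fails for $\complex^6$ and $M_2\oplus\complex^2$, the only von Neumann algebras of dimension six. So Theorem \ref{mainThm} fails for $p=2$.
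\end{example}

\section{Final remarks}

The assumption $p\ne2$ was used only in Lemma \ref{key}, and that lemma was used only to prove Theorem \ref{hereditary}. Our proof therefore shows that a complete decomposable $L^2$ matrix gauge space $V$ is isomorphic to some $L^2(\cM)$ whenever $V$ and $V'$ are hereditary. This is a version of the theorem of Schmitt and Wittstock in which the norm is not assumed to come from an inner product. We do not know whether it is enough to assume that $V$ is hereditary.

\end{document}
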